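\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A Strong Kurepa Tree Without Iterated Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We give a short proof of Krueger's theorem that, under \textsf{CH} and for any
	cardinal $1 \le \kappa \le 2^{\omega_1}$, a $\sigma$-closed $\omega_2$-c.c.\ forcing
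	adds a Kurepa tree whose space of cofinal branches maps continuously and
	$\kappa$-to-one onto ${}^{\omega_1}2$.
	The proof does not use a forcing iteration.
	We also show that a strong Kurepa tree exists if and only if $\Diamond^+$ holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be an $\omega_1$-tree, meaning that its height is $\omega_1$ and its levels are countable.
We give the set $[T]$ of its cofinal branches the cone topology, in which the branches
through a given node form a basic open set.
The space ${}^{\omega_1}2$ is topologized in the same way.
The tree $T$ is \emph{Kurepa} if $|[T]| \ge \omega_2$, and it is a \emph{strong Kurepa tree}
if $[T]$ can be mapped continuously onto ${}^{\omega_1}2$.
The latter notion is due to Bergfalk, Chodounsk\'{y}, Guzm\'{a}n, and Hru\v{s}\'{a}k,
who met it while studying universal closed sets and asked whether such a tree can exist
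(see \cite[Section 1]{krueger}).
Krueger answered their question with the following theorem, of which we give a simpler proof.

\begin{maintheorem*}[Krueger \cite{krueger}]
	Suppose that \textsf{CH} holds and $\kappa$ is a cardinal with
	$1 \le \kappa \le 2^{\omega_1}$.
	Then some $\sigma$-closed, $\omega_2$-c.c.\ poset forces that there are a Kurepa tree $T$
	and a continuous map $F : [T] \to {}^{\omega_1}2$ under which every point of
	${}^{\omega_1}2$ has exactly $\kappa$ preimages.
\end{maintheorem*}

The only earlier proof known to us is the one in \cite{krueger}.
It first forces a tree together with a labelling of its nodes, and then adds branches
by a countable support iteration of length $2^{\omega_1}$.
An induction along the iteration produces a dense $\sigma$-closed subset, and
bookkeeping ensures that each function in the final model is treated exactly $\kappa$ times.

Our proof differs in three ways.
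First, we force only a family of partial functions from $\omega_1$ to $2$.
The map $F$ just lists the values of such a function in order, and the tree is obtained
afterwards by filling the gaps with nodes of an Aronszajn tree (Section 2).
Thus there is no labelling to add, and no auxiliary branches have to be chosen at limit levels.
Secondly, we list all potential names before defining the poset.
The definition is then explicit, and $\sigma$-closure is proved by taking unions (Section 3).
Thirdly, one application of Zorn's lemma replaces the bookkeeping (Section 4).

Several ingredients come from earlier work.
From \cite{krueger} we take the idea of a generic branch which spells out a prescribed function
and may pause for arbitrarily long.
Our conditions are modelled on Stewart's forcing for a Kurepa tree (\cite{stewart}) and on
the usual forcing for $\Diamond^+$ (see \cite{cfm}).
Lemma \ref{closed} adapts the familiar argument that a generic tree has only its generic branches
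(\cite{jinshelah}, \cite[Proposition 6.12]{krueger}).
Recursively defined chains of complete suborders have been used in place of
an ordinary iteration, for another purpose, in \cite{ahl}.
Beyond the basic theory of forcing, including complete suborders and the maximal principle,
the proof assumes only the $\Delta$-system lemma and the existence of an Aronszajn tree.
All of this can be found in \cite{kunen}.

\section{Words and Trees}

In this section we reduce the construction of the tree to that of a family of partial functions.

A \emph{word} is a function from a subset of $\omega_1$ into $2$.
It is \emph{unbounded} if its domain is unbounded in $\omega_1$.
For a word $w$, let $\pi(w) : \ot(\dom(w)) \to 2$ be the composition of $w$ with the increasing
enumeration of $\dom(w)$.
So $\pi(w \res \alpha)$ is always an initial segment of $\pi(w)$, and
$\pi(w) \in {}^{\omega_1}2$ when $w$ is unbounded.
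For a set of words $B$, we write $B \res \alpha$ for $\{ b \res \alpha : b \in B \}$.

\begin{definition}
	A set of words $B$ is \emph{thin} if $B \res \alpha$ is countable for all $\alpha < \omega_1$.
	It is \emph{closed} if it contains every unbounded word $c$ such that
	$c \res \alpha \in B \res \alpha$ for all $\alpha < \omega_1$.
\end{definition}

\begin{lemma}\label{tree}
	Let $B$ be a non-empty, thin, closed set of unbounded words.
	Then there are an $\omega_1$-tree $T$ and a bijection $b \mapsto \hat b$ from $B$ onto $[T]$
	such that the map $F : [T] \to {}^{\omega_1}2$ given by $F(\hat b) = \pi(b)$ is continuous.
\end{lemma}

\begin{proof}
	Fix an Aronszajn tree $A$ with $0, 1 \notin A$.
	For each $\beta < \omega_1$ pick a node of $A$ of height $\beta$, and for $\alpha \le \beta$
	let $t(\alpha,\beta)$ be the node of height $\alpha$ below or equal to it.
	For $b \in B$, let $n_b(\alpha) = \min(\dom(b) \setminus \alpha)$ and define
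	$\hat b : \omega_1 \to 2 \cup A$ by
	$$
	\hat b(\alpha) =
	\begin{cases}
		b(\alpha) & \text{if } \alpha \in \dom(b), \\
		t(\alpha,n_b(\alpha)) & \text{otherwise.}
	\end{cases}
	$$
	Let $T = \{ \hat b \res \alpha : b \in B, \ \alpha < \omega_1 \}$, ordered by inclusion.
	We identify a cofinal branch of $T$ with its union.
	Observe that
	\begin{equation}\label{determined}
		\hat b \res \alpha \text{ is determined by } b \res \alpha \text{ and } t(\alpha,n_b(\alpha)).
	\end{equation}
	Indeed, let $\xi < \alpha$.
	If $\dom(b)$ meets $[\xi,\alpha)$, then $\hat b(\xi)$ can be computed from $b \res \alpha$.
	If not, then $\hat b(\xi)$ is the node of height $\xi$ below $t(\alpha,n_b(\alpha))$.
	Since $B$ is thin and $A$ has countable levels, it follows that $T$ is an $\omega_1$-tree.

	The map $b \mapsto \hat b$ is injective because $b = \hat b \cap (\omega_1 \times 2)$.
	To see that it is onto, let $d \in [T]$ and put $c = d \cap (\omega_1 \times 2)$.
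	For each $\alpha < \omega_1$ choose $b_\alpha \in B$ such that $\hat b_\alpha$ agrees with $d$
	on $\alpha+1$.
	Then $b_\alpha \res (\alpha+1) = c \res (\alpha+1)$.
	If $\dom(c) \subseteq \gamma < \omega_1$, then whenever $\gamma \le \xi < \alpha$ we have
	$n_{b_\alpha}(\xi) = n_{b_\alpha}(\alpha) > \alpha$, and so $d(\xi) <_A d(\alpha)$.
	This is impossible, as $A$ has no uncountable chain.
	So $c$ is unbounded, and $c \in B$ since $B$ is closed.
	For every $\alpha \in \dom(c)$ we have $n_{b_\alpha}(\alpha) = n_c(\alpha) = \alpha$, so
	\eqref{determined} gives $d \res \alpha = \hat b_\alpha \res \alpha = \hat c \res \alpha$.
	Hence $d = \hat c$.

	Finally, $F$ sends every branch through $\hat b \res \alpha$ to an extension of
	$\pi(b \res \alpha)$, and these are arbitrarily long initial segments of $\pi(b)$.
	So $F$ is continuous at $\hat b$.
\end{proof}

It therefore suffices to force a thin, closed set of unbounded words which $\pi$ maps
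$\kappa$-to-one onto ${}^{\omega_1}2$.

\section{The Forcing Poset}

Until the end of Section 5 we assume \textsf{CH}, write $\lambda = 2^{\omega_1}$, and fix a
cardinal $\kappa$ with $1 \le \kappa \le \lambda$.
The posets we force with are suborders of the following one.

\begin{definition}
	Let $\q$ consist of all triples $p = (\delta_p,S_p,f_p)$ such that:
	\begin{enumerate}
		\item $\delta_p < \omega_1$;
		\item $S_p$ is a countable set of words with domains contained in $\delta_p$,
		and $\emptyset \in S_p$;
		\item $f_p$ is a function from a countable subset of $\lambda \times \kappa$ into $S_p$.
	\end{enumerate}
	Let $q \le p$ if:
	\begin{enumerate}
		\item[(4)] $\delta_p \le \delta_q$, $S_p \subseteq S_q$, and $S_q \res \delta_p \subseteq S_p$;
		\item[(5)] $\dom(f_p) \subseteq \dom(f_q)$, and $f_q(a) \res \delta_p = f_p(a)$
		for all $a \in \dom(f_p)$.
	\end{enumerate}
\end{definition}

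Since $|\q| = \lambda = \lambda^{\omega_1}$, we can list the subsets of
$\q \times \omega_1 \times 2$ of size at most $\omega_1$ as $\langle N_i : i < \lambda \rangle$.
For $p \in \q$, let
$$
N_i[p] = \{ (\xi,e) : (r,\xi,e) \in N_i \text{ for some } r \ge p \}.
$$
We think of $N_i$ as a potential name for a member of ${}^{\omega_1}2$, and of $N_i[p]$ as the
part of it which $p$ has decided.
The definition, however, mentions only the order of $\q$ and no forcing relation,
and $N_i[p]$ need not be a function.

\begin{definition}
	Say that $(i,k) \in \dom(f_p)$ is \emph{justified in $p$} if $\pi(f_p(i,k)) \subseteq N_i[p]$.
	Let $\p$ be the set of $p \in \q$ in which every member of $\dom(f_p)$ is justified.
	For $I \subseteq \lambda$, let
	$\p_I = \{ p \in \p : \dom(f_p) \subseteq I \times \kappa \}$.
	These sets are ordered as in $\q$.
\end{definition}

If $q \le p$, then $N_i[p] \subseteq N_i[q]$.
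So \emph{an index which is justified in $p$ remains justified in any extension which does not
change its word}.
In particular, we can extend any $p \in \p_I$ within $\p_I$ by increasing $\delta_p$, or by
adding a new index from $I \times \kappa$ and assigning it the empty word.

\begin{lemma}\label{basic}
	For every $I \subseteq \lambda$, $\p_I$ is $\omega_2$-c.c.\ and $\sigma$-closed.
	In fact, any descending sequence of conditions $p_n = (\delta_n,S_n,f_n)$ in $\p_I$ has a lower
	bound $q \in \p_I$ with
	$$
	\delta_q = \sup_n \delta_n, \qquad \dom(f_q) = \bigcup_n \dom(f_n), \qquad
	S_q = \bigcup_n S_n \cup \ran(f_q).
	$$
\end{lemma}

\begin{proof}
	Let $f_q(a)$ be the union of those words $f_n(a)$ which are defined, and let $\delta_q$ and $S_q$
	be as displayed.
	Given $a \in \dom(f_q)$ and $n$, for all large $m$ we have
	$f_q(a) \res \delta_n = f_m(a) \res \delta_n \in S_n$.
	It follows that $q \le p_n$ in $\q$.
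	If $a = (i,k)$, then $\pi(f_q(a))$ is the union of the sequences
	$\pi(f_n(a)) \subseteq N_i[p_n] \subseteq N_i[q]$.
	So $q \in \p_I$.

	Now consider $\omega_2$ conditions in $\p_I$.
	By \textsf{CH}, we may assume that they have the same first two components $\delta$ and $S$.
	By \textsf{CH} and the $\Delta$-system lemma, there are two of them, $p$ and $q$, for which
	$f_p \cup f_q$ is a function.
	Then $(\delta,S,f_p \cup f_q)$ extends both without changing any word, so it lies in $\p_I$.
\end{proof}

Given a generic filter $G$ on $\p_I$ and $a \in I \times \kappa$, define the word
$$
b_a = \bigcup \{ f_p(a) : p \in G, \ a \in \dom(f_p) \},
$$
and let $B_I = \{ b_a : a \in I \times \kappa \}$.
We use $\dot b_a$ and $\dot B_I$ as names for these objects.
The conditions $p$ with $a \in \dom(f_p)$ are dense, so by the definition of the order,
every $p \in G$ satisfies
\begin{equation}\label{generic}
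	B_I \res \delta_p \subseteq S_p, \quad \text{and} \quad
	b_a \res \delta_p = f_p(a) \text{ for all } a \in \dom(f_p).
\end{equation}

\begin{lemma}\label{closed}
	For every $I \subseteq \lambda$, $\p_I$ forces that $\dot B_I$ is thin and closed.
\end{lemma}

\begin{proof}
	Thinness follows from \eqref{generic}, since $\delta_p$ can be increased at will.
	Suppose that $p_0$ forces that $\dot c$ is an unbounded word outside $\dot B_I$ with
	$\dot c \res \alpha \in \dot B_I \res \alpha$ for all $\alpha < \omega_1$.
	We choose a descending sequence of conditions $p_n = (\delta_n,S_n,f_n)$.
	As $\dom(f_n)$ is countable and $\omega_1$ is preserved, $p_n$ forces that for some
	$\gamma < \omega_1$:
	\begin{enumerate}
		\item[(a)] $\dom(\dot c)$ meets $[\delta_n,\gamma)$;
		\item[(b)] $\dot c \res \gamma \ne \dot b_a \res \gamma$ for all $a \in \dom(f_n)$.
	\end{enumerate}
	Let $p_{n+1} \le p_n$ decide such a $\gamma$ and satisfy $\delta_{n+1} \ge \gamma$.

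	Let $q$ be the lower bound from Lemma \ref{basic}, and take a generic filter containing $q$.
	By \eqref{generic}, $c \res \delta_q \in S_q = \bigcup_n S_n \cup \ran(f_q)$.
	But $c \res \delta_q$ lies in no $S_n$ by (a), and it differs from each
	$f_q(a) = b_a \res \delta_q$ by (b).
	This is a contradiction.
\end{proof}

\section{A Maximal Set of Names}

Some of the sets $N_i$ do not name a member of ${}^{\omega_1}2$, and different ones may name
the same member.
We now choose $I$ so as to avoid both problems.

\begin{definition}
	A set $I \subseteq \lambda$ is \emph{self-contained} if
	$N_i \subseteq \p_I \times \omega_1 \times 2$ for all $i \in I$.
	For $p \in \p$, let $p|I = (\delta_p, S_p, f_p \res (I \times \kappa))$.
\end{definition}

\begin{lemma}\label{complete}
	Let $I$ be self-contained and let $p \in \p$.
	Then $p|I \in \p_I$, and for every $q \le p|I$ in $\p_I$, the triple
	$$
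	q + p = \bigl(\delta_q, \ S_q, \ f_q \cup f_p \res ((\lambda \setminus I) \times \kappa)\bigr)
	$$
	is a common extension of $q$ and $p$ in $\p$.
	Moreover, $\p_I$ is a complete suborder of $\p$.
\end{lemma}

\begin{proof}
	For $r \in \p_I$, we have $p \le r$ if and only if $p|I \le r$.
	So $N_i[p|I] = N_i[p]$ for all $i \in I$, and hence $p|I \in \p_I$.
	The same equivalence shows that conditions of $\p_I$ which are compatible in $\p$
	are compatible in $\p_I$.
	Since $S_p \subseteq S_q$, the triple $q + p$ is in $\q$, and it extends $q$ and $p$.
	Each of its indices has the same word as in $q$ or as in $p$, so $q + p \in \p$.
	Thus $p|I$ is a reduction of $p$ to $\p_I$, and $\p_I$ is a complete suborder.
\end{proof}

So if $I$ is self-contained and $G$ is generic on $\p = \p_\lambda$, then $G \cap \p_I$
is generic on $\p_I$.
The two filters give the same word $b_a$ for each $a \in I \times \kappa$, because
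$p \in G$ implies $p|I \in G$.
Consequently, it makes no difference in the next definition whether we force with $\p$ or with $\p_I$.

\begin{definition}\label{good}
	A set $I \subseteq \lambda$ is \emph{good} if it is self-contained and $\p$ forces:
	\begin{enumerate}
		\item the words $\dot b_a$ for $a \in I \times \kappa$ are unbounded and pairwise distinct;
		\item for all $(i,k)$ and $(j,l)$ in $I \times \kappa$,
		$\pi(\dot b_{i,k}) = \pi(\dot b_{j,l})$ if and only if $i = j$.
	\end{enumerate}
\end{definition}

The empty set is good.
The union of a chain of good sets is self-contained, and it is good because each instance of
(1) and (2) involves at most two indices and the poset $\p$ is fixed.
By Zorn's lemma, there is a maximal good set.

\begin{lemma}\label{onto}
	Let $I$ be a maximal good set.
	Then some condition of $\p_I$ forces, in $\p_I$, that $\pi[\dot B_I] = {}^{\omega_1}2$.
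\end{lemma}

\begin{proof}
	Suppose not.
	By the maximal principle, there is a $\p_I$-name $\dot y$ which is forced to belong to
	${}^{\omega_1}2 \setminus \pi[\dot B_I]$.
	For each $\xi < \omega_1$, fix a maximal antichain $D_\xi$ of $\p_I$ whose members
	decide $\dot y(\xi)$.
	By the chain condition, there is $j < \lambda$ such that
	$$
	N_j = \{ (r,\xi,e) : \xi < \omega_1, \ r \in D_\xi, \ r \Vdash_{\p_I} \dot y(\xi) = e \}.
	$$
	Using Lemma \ref{complete}, regard $\dot y$ as a $\p$-name.
	Every $p \in \p$ forces that $N_j[p] \subseteq \dot y$.
	So by the definition of $\p$, it is forced that for all $k < \kappa$,
	\begin{equation}\label{follows}
		\pi(\dot b_{j,k}) \subseteq \dot y, \text{ with equality if $\dot b_{j,k}$ is unbounded.}
	\end{equation}
	In particular $j \notin I$, since otherwise $\dot y = \pi(\dot b_{j,0}) \in \pi[\dot B_I]$
	would be forced.

	\textbf{Claim:} For each $k < \kappa$, $\p$ forces that $\dot b_{j,k}$ is unbounded and differs from
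	$\dot b_{a'}$ for every other index $a' \in \lambda \times \kappa$.

	\emph{Proof:} Write $a = (j,k)$.
	Let $p \in \p$, $a' \ne a$, and $\zeta < \omega_1$ be given.
	Extending $p$, we may assume that $a, a' \in \dom(f_p)$ and $\delta_p \ge \zeta$.
	Let $w = f_p(a)$ and $\xi = \ot(\dom(w))$.
	Choose $q \le p|I$ in $\p_I$ below a member of $D_\xi$, so that $(\xi,e) \in N_j[q]$
	for some $e < 2$.
	As $j \notin I$, the word at $a$ in $q + p$ is still $w$.

	Let $w' = w \cup \{ (\delta_q,e) \}$ and $r = (\delta_q + 1, S_q \cup \{ w' \}, f_r)$,
	where $f_r$ is $f_{q+p}$ with the word at $a$ replaced by $w'$.
	Then $r \le q + p$ because $w' \res \delta_q = w$, and $r \in \p$ because
	$$
	\pi(w') = \pi(w) \cup \{ (\xi,e) \} \subseteq N_j[p] \cup N_j[q] \subseteq N_j[r].
	$$
	By \eqref{generic}, $r$ forces that the ordinal $\delta_q \ge \zeta$ belongs to
	$\dom(\dot b_a) \setminus \dom(\dot b_{a'})$.
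	The claim follows by density.

	The set $I \cup \{ j \}$ is self-contained by the choice of $N_j$.
	By the claim and \eqref{follows}, $\p$ forces that
	$\pi(\dot b_{j,k}) = \dot y \notin \pi[\dot B_I]$ for all $k < \kappa$.
	Together with the claim, this shows that $I \cup \{ j \}$ is good, contrary to the
	maximality of $I$.
\end{proof}

\section{The Main Theorem}

It remains to put the lemmas together.

\begin{proof}[Proof of the Main Theorem]
	Fix a maximal good set $I$ and a condition $p^* \in \p_I$ as in Lemma \ref{onto}.
	We force with $\{ p \in \p_I : p \le p^* \}$.
	By Lemma \ref{basic}, this poset is $\sigma$-closed and $\omega_2$-c.c., so it preserves cardinals.

	In the extension, $B_I$ is thin and closed by Lemma \ref{closed}, and
	$\pi[B_I] = {}^{\omega_1}2$ by the choice of $p^*$.
	Since $I$ is good, the members of $B_I$ are unbounded, and the fibers of $\pi$ on $B_I$ are the sets
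	$\{ b_{i,k} : k < \kappa \}$ for $i \in I$, each of which has size $\kappa$.
	Lemma \ref{tree} now gives an $\omega_1$-tree $T$ and a continuous $\kappa$-to-one
	surjection $F : [T] \to {}^{\omega_1}2$.
	As $|[T]| \ge 2^{\omega_1} \ge \omega_2$, $T$ is a Kurepa tree.
\end{proof}

\section{Remarks and Open Problems}

Two refinements are recorded in \cite[Section 7]{krueger}: the value of $2^{\omega_1}$ is preserved,
and the tree is normal and binary.
The first holds here because our poset is $\omega_2$-c.c.\ and has size at most
$\lambda = \lambda^{\omega_1}$.

For the second, note that the nodes of the tree $T$ of Lemma \ref{tree} take only countably many
values at each coordinate, so we may assume that $T \subseteq {}^{<\omega_1}\omega$.
Replace each entry $n$ by the characteristic function of $\{ n \} \subseteq \omega$ and close under
initial segments.
This gives an $\omega_1$-tree $U \subseteq {}^{<\omega_1}2$ whose level $\omega \cdot \alpha$
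is a copy of level $\alpha$ of $T$, so $[U]$ is homeomorphic to $[T]$.
Every node of $U$ lies on a cofinal branch.
Whenever $u \in U$ and $u^\frown e \notin U$, where $e < 2$, attach a copy of a normal binary
Aronszajn tree with root $u^\frown e$.
The result is a normal binary $\omega_1$-tree with the same cofinal branches as $U$.

If we do not care about the size of the fibers, then Lemma \ref{tree} removes the need
for a new forcing altogether.
Recall that $\Diamond^+$ asserts the existence of countable sets
$\mathcal A_\alpha \subseteq \mathcal P(\alpha)$, for $\alpha < \omega_1$, such that for every
$X \subseteq \omega_1$ there is a club $C \subseteq \omega_1$ with
$X \cap \alpha, C \cap \alpha \in \mathcal A_\alpha$ for all $\alpha \in C$.
The first half of the next proof follows Jensen's construction of a Kurepa family from
$\Diamond^+$ (see \cite[Chapter II, Section 7]{kunen}).

\begin{proposition}\label{diamond}
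	A strong Kurepa tree exists if and only if $\Diamond^+$ holds.
\end{proposition}

\begin{proof}
	Let $\langle \mathcal A_\alpha : \alpha < \omega_1 \rangle$ witness $\Diamond^+$.
	For $C, X \subseteq \omega_1$, let $w(C,X)$ be the word with domain $C$ whose image under $\pi$
	is an initial segment of the characteristic function of $X$.
	Since $\ot(C \cap \alpha) \le \alpha$, we have
	$w(C,X) \res \alpha = w(C \cap \alpha, X \cap \alpha)$.
	Let $W_\alpha = \{ w(c,x) : c, x \in \mathcal A_\alpha \}$, and let $B$ be the set of unbounded
	words $b$ such that $b \res \alpha \in W_\alpha$ for every limit point $\alpha < \omega_1$
	of $\dom(b)$.

	The requirement at $\alpha$ depends only on $b \res \alpha$, so $B$ is closed.
	For $b \in B$, the word $b \res \alpha$ is either finite or the union of a finite word and
	a member of $W_\gamma$, where $\gamma$ is the largest limit point of $\dom(b)$ with
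	$\gamma \le \alpha$.
	So $B$ is thin.
	If $C$ is a club given by $\Diamond^+$ for $X$, then $w(C,X) \in B$.
	Hence $\pi[B] = {}^{\omega_1}2$, and Lemma \ref{tree} gives a strong Kurepa tree.

	Conversely, let $T$ be an $\omega_1$-tree and let $F : [T] \to {}^{\omega_1}2$ be continuous
	and onto.
	For $d \in [T]$, let $d_\alpha$ be the node of $d$ of height $\alpha$, let
	$X_d = \{ \xi : F(d)(\xi) = 1 \}$, and let $C_d$ be the set of $\alpha < \omega_1$ such that
	$X_c \cap \alpha$ is the same for all $c \in [T]$ passing through $d_\alpha$.
	The set $C_d$ is closed.
	By continuity, there is $g : \omega_1 \to \omega_1$ such that $X_c \cap \beta = X_d \cap \beta$
	whenever $c$ passes through $d_{g(\beta)}$.
	Every limit ordinal closed under $g$ is in $C_d$, so $C_d$ is a club.
	If $\alpha \in C_d$, then $d_\alpha$ determines both $X_d \cap \alpha$ and $C_d \cap \alpha$.
	So the sets
	$$
	\mathcal A_\alpha = \{ X_d \cap \alpha, \ C_d \cap \alpha : d \in [T], \ \alpha \in C_d \}
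	$$
	are countable, and they witness $\Diamond^+$ because $F$ is onto.
\end{proof}

This answers two questions from \cite{krueger}.
By a theorem of Devlin (\cite{devlin}), $\Diamond^+$ fails after adding $\omega_2$ Cohen subsets
of $\omega_1$ to $L$ with countable conditions.
That extension satisfies \textsf{CH} and retains the Kurepa trees of $L$, but by
Proposition \ref{diamond} it has no strong Kurepa tree.
So the answer to \cite[Question 8.5]{krueger} is yes.

Also, Lemma \ref{tree} and the first half of the proof above work for any successor cardinal
$\mu^+$, with ``of size at most $\mu$'' in place of ``countable'', provided that
$\Diamond^+_{\mu^+}$ holds and there is a $\mu^+$-Aronszajn tree.
Jensen proved that both hypotheses hold in $L$ for every infinite cardinal $\mu$
(see \cite{devlinbook}).
So $L$ has a strong $\mu^+$-Kurepa tree even when $\mu$ is singular, which answers
\cite[Question 8.10]{krueger}.

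Proposition \ref{diamond} gives no control over the fibers of $F$, and we have not settled
the following.

\begin{question}
	Does $V = L$ imply that there is a Kurepa tree $T$ with a continuous bijection from $[T]$
	onto ${}^{\omega_1}2$?
\end{question}

\begin{thebibliography}{9}

\bibitem{ahl}
D.~Asper\'{o}, P.~Holy, and P.~L\"{u}cke,
\emph{Forcing lightface definable well-orders without the GCH},
Ann. Pure Appl. Logic \textbf{166} (2015), 553--582.

\bibitem{cfm}
J.~Cummings, M.~Foreman, and M.~Magidor,
\emph{Squares, scales and stationary reflection},
J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{devlin}
K.~J. Devlin,
\emph{Variations on $\Diamond$},
J. Symbolic Logic \textbf{44} (1979), 51--58.

\bibitem{devlinbook}
K.~J. Devlin,
\emph{Constructibility},
Springer-Verlag, Berlin, 1984.

\bibitem{jinshelah}
R.~Jin and S.~Shelah,
\emph{Essential Kurepa trees versus essential Jech--Kunen trees},
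Ann. Pure Appl. Logic \textbf{69} (1994), 107--131.

\bibitem{krueger}
J.~Krueger,
\emph{A strong Kurepa tree},
arXiv:2507.01133, 2025; revised 2026.

\bibitem{kunen}
K.~Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{stewart}
D.~H. Stewart,
M.Sc.\ thesis, University of Bristol, 1966.

\end{thebibliography}

\end{document}
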